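\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mb}{\partial_*}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\girth}{girth}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Sigma-compact Morse boundaries with and without Morse detectability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a torsion-free graphical small-cancellation group which is Morse local-to-global but not Morse detectable. This answers a question of Russell, Spriano and Tran. We then show that only the uniformity of the constants can fail. Every finitely generated group with $\sigma$-compact Morse boundary has a Lipschitz map to a hyperbolic space under which a quasi-geodesic is Morse if and only if its image is a quasi-geodesic. With constants measured from a basepoint, the existence of such a map characterises $\sigma$-compactness.
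\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb G$ of a finitely generated group $G$ collects the directions in $G$ that behave like directions in a hyperbolic space \cite{CS15, Cor17}. Zbinden discovered that it need not be $\sigma$-compact \cite{Zbi23}. By work of He, Spriano and Zbinden \cite{HSZ24} and of Abbott and Zbinden \cite{AZ26}, it is $\sigma$-compact exactly when $G$ has the Morse local-to-global property of \cite{RST22}.

In many groups these properties have a geometric explanation: a single hyperbolic space sees all Morse directions. Following \cite{RST22}, a space $X$ is \emph{Morse detectable} if there is a coarsely Lipschitz map $\pi\colon X\to Y$ to a hyperbolic geodesic space with the following two properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For every Morse gauge $M$ and every $Q$ there is $Q'$ such that $\pi$ maps $M$-Morse $Q$--quasi-geodesics to $Q'$--quasi-geodesics.
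\item\label{D2} For all $Q$ and $Q'$ there is a Morse gauge $M$ such that every $Q$--quasi-geodesic which $\pi$ maps to a $Q'$--quasi-geodesic is $M$-Morse.
\end{enumerate}
Examples include hierarchically hyperbolic groups \cite{ABD21}, CAT(0) groups \cite{PSZ24} and, more generally, spaces in which the Morse gauge of a geodesic bounds its strong contraction constant \cite{Zbi24, PZ24}.

Russell, Spriano and Tran proved that Morse detectable spaces are Morse local-to-global and raised the question of the converse \cite{RST22}; see also the appendix of \cite{DSZ25}. Abbott and Zbinden found Morse local-to-global groups with Morse elements that are never loxodromic on a hyperbolic space; see \cite{AZ26} and the earlier example described there. Thus one cannot ask for $\pi$ to be an orbit map. However, Morse detectability is a quasi-isometry invariant which involves no group action, and these results do not decide it.

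We show that the converse is false.

\begin{thmintro}\label{thm:A}
There is a torsion-free graphical $C'(1/6)$--group $G$, generated by two elements $a$ and $b$, with the following properties.
\begin{enumerate}
\item The Morse boundary of $G$ is $\sigma$-compact, and so $G$ is Morse local-to-global.
\item The lines $j\mapsto ga^j$, for $g\in G$, are uniformly Morse geodesics.
\item No coarsely Lipschitz map from $G$ to a hyperbolic geodesic space sends these lines to uniform quasi-geodesics.
\end{enumerate}
In particular, $G$ is not Morse detectable. Moreover, for every unbounded non-decreasing $\rho\colon\N\to\N$ there is a graphical $Gr'(1/6)$--group, possibly with torsion, which satisfies (1)--(3) and in which the intersection function of every $M$-Morse geodesic is at most $\rho+C$, for a constant $C=C(M)$.
\end{thmintro}

Geodesics with bounded intersection function are strongly contracting \cite{ACGH19}. Hence the last statement shows that the positive results of \cite{Zbi24,PZ24} do not survive any unbounded growth of intersection functions.

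Our second theorem holds for all finitely generated groups. It says that $\sigma$-compactness always comes from a hyperbolic space, provided that the constant in \ref{D1} may depend on the position of the quasi-geodesic. By Theorem~\ref{thm:A}, this proviso cannot be removed.

\begin{thmintro}\label{thm:B}
Let $G$ be a finitely generated group with Cayley graph $X$. The Morse boundary of $G$ is $\sigma$-compact if and only if there is a Lipschitz map $\pi\colon X\to Y$ to a hyperbolic geodesic space which satisfies \ref{D2} and the following condition.
\begin{enumerate}[label=(D1$^*$)]
\item\label{D1*} For every Morse gauge $M$ and all $Q,R$ there is $Q'$ such that every $M$-Morse $Q$--quasi-geodesic passing within distance $R$ of the identity is mapped to a $Q'$--quasi-geodesic.
\end{enumerate}
For such a map, a quasi-geodesic in $X$ is Morse if and only if its image is a quasi-geodesic.
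\end{thmintro}

For a classical $C'(1/6)$--group, it follows from \cite[Theorem 2]{Zbi23} that such a map exists exactly when the increasing partial small-cancellation condition fails. Theorem~\ref{thm:B} also applies to the groups of \cite{AZ26} which have no action with a loxodromic element on any hyperbolic space.

\begin{corintro}\label{cor:C}
Let $G$ be a Morse local-to-global group and let $\pi\colon X\to Y$ be as in Theorem~\ref{thm:B}. A finitely generated subgroup $H\leq G$ is stable if and only if $\pi|_H$ is a quasi-isometric embedding. Moreover, $\pi$ induces a continuous injection $\mb G\to\partial Y$.
\end{corintro}

The obstruction behind Theorem~\ref{thm:A} is a finite set which we call a \emph{trap}. From each of its points one can follow a Morse line for a long time, in either direction, and then return to the set by a much shorter path. Looking at the point of a trap whose image is farthest from a basepoint gives a contradiction. The return paths are non-Morse at growing scales, so traps do not conflict with the local-to-global property. Farthest point arguments of this kind appear in Bowditch's work on diffuse groups \cite{Bow00}, and the use of labelled graphs to build finite sets without extreme points goes back to Rips and Segev \cite{RS87}. Forcing $\sigma$-compactness by placing non-Morse subwords in long relators follows \cite[Sections 4 and 5]{Zbi23}.

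For Theorem~\ref{thm:B} we start from the hyperbolic strata of Cordes and Hume \cite{CH17}. Their hyperbolicity constants are in general unbounded. We use injective hulls \cite{Lan13} to attach one stratum at a time, at a summable cost in the hyperbolicity and Lipschitz constants.

The examples of Theorem~\ref{thm:A} have infinite graphical presentations. We do not know whether there are finitely presented examples, or examples among classical $C'(1/6)$--groups.

\subsection*{Outline} Section~\ref{sec:prelim} contains background on Morse geodesics, graphical small cancellation and injective hulls. In Section~\ref{sec:without} we introduce traps and prove Theorem~\ref{thm:A}. In Section~\ref{sec:with} we prove Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation and Conventions:} Throughout, $G$ is a finitely generated group, $X$ is its Cayley graph, $d$ is the word metric and $o$ is the identity vertex. As usual, we may assume that subsets of $X$ and images of quasi-geodesics consist of vertices. The length of an edge path $\gamma$ is $\abs{\gamma}$. A map $\gamma$ defined on an interval is a \emph{$Q$--quasi-geodesic} if
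\[
\abs{s-t}/Q-Q\leq d(\gamma(s),\gamma(t))\leq Q\abs{s-t}+Q
\]
for all $s,t$. A pseudometric $e$ is \emph{$\delta$-hyperbolic} if for all $x,y,z,t$ we have
\begin{equation}\label{eq:4pt}
e(x,y)+e(z,t)\leq\max\{e(x,z)+e(y,t),\ e(x,t)+e(y,z)\}+\delta.
\end{equation}

\subsection{Morse geodesics and $\sigma$-compactness}

A \emph{Morse gauge} is a non-decreasing function $M\colon[1,\infty)\to[0,\infty)$. A quasi-geodesic $\gamma$ is \emph{$M$-Morse} if every $Q$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ lies in the $M(Q)$--neighbourhood of $\gamma[s,t]$. A subset $A\subset X$ is \emph{Morse} if there is a gauge $M$ such that every $Q$--quasi-geodesic with endpoints in $A$ lies in the $M(Q)$--neighbourhood of $A$.

The group $G$ is \emph{Morse local-to-global} if for all $M,Q$ there are $L,M',Q'$ such that a path is an $M'$-Morse $Q'$--quasi-geodesic whenever its restrictions to intervals of length at most $L$ are $M$-Morse $Q$--quasi-geodesics.

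\begin{thm}[{\cite[Theorem 1.1 and Section 2.2]{AZ26}, \cite[Lemma 2.7]{HSZ24}}]\label{thm:AZ}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The Morse boundary $\mb G$ is $\sigma$-compact.
\item The group $G$ is Morse local-to-global.
\item There are gauges $M_1\leq M_2\leq\ldots$ such that every Morse geodesic ray starting at $o$ is $M_k$-Morse for some $k$.
\item There are gauges $M_1\leq M_2\leq\ldots$ such that for every gauge $M$ there is $k$ for which all $M$-Morse geodesic segments are $M_k$-Morse.
\end{enumerate}
\end{thm}

In \cite{AZ26}, condition (iv) is stated for non-empty Morse boundaries. If $\mb G$ is empty, then the $M$-Morse segments have bounded length for each $M$, and (iv) holds trivially.

\begin{defn}
A set $Z\subset X$ is \emph{tame} if there is a gauge $M$ such that all geodesics with both endpoints in $Z$ are $M$-Morse. The \emph{stratum} $Z(M)$ is the set of vertices that can be joined to $o$ by an $M$-Morse geodesic.
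\end{defn}

A geodesic triangle with two $M$-Morse sides is uniformly slim, and its third side is uniformly Morse. A quasi-geodesic with endpoints near those of a Morse quasi-geodesic is uniformly close to it and uniformly Morse. These facts have the following standard consequences; see \cite[Section 2]{Cor17} and \cite[Section 3]{CH17}.

\begin{lem}\label{lem:tame}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item Every stratum is tame and is a Morse subset. Every tame set lies in a stratum.
\item Finite sets, and bounded neighbourhoods of tame sets, are tame.
\item If $Z$ is tame, then $(Z,d)$ is hyperbolic and geodesic quadrilaterals with vertices in $Z$ are uniformly slim.
\item For every tame $Z$ and every $Q$, the $Q$--quasi-geodesics contained in $Z$ are uniformly Morse.
\item For all $M,Q,R$, the union of the $M$-Morse $Q$--quasi-geodesics passing within distance $R$ of $o$ is tame.
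\end{enumerate}
\end{lem}

Let $\rho$ be a sublinear non-decreasing function. A subset $A$ is \emph{$\rho$-contracting} if, whenever $d(x,y)\leq d(x,A)$, closest points to $x$ and to $y$ in $A$ are at distance at most $\rho(d(x,A))$.

\begin{thm}[{\cite[Theorem 1.4]{ACGH17}}]\label{thm:contracting}
A subset is Morse if and only if it is $\rho$-contracting for some sublinear $\rho$. The Morse gauge can be bounded in terms of $\rho$.
\end{thm}

\subsection{Graphical small cancellation}

Let $\Gamma$ be a graph with finite components whose oriented edges are labelled by a finite set $\mathcal S$, so that immersed paths have reduced labels. The group $G(\Gamma)$ is generated by $\mathcal S$, and its relators are the labels of the embedded cycles of $\Gamma$.

A \emph{piece} is a reduced word labelling two paths in $\Gamma$ that are not related by a label-preserving automorphism of $\Gamma$. The graph satisfies $Gr'(1/6)$ if every piece which labels a subpath of an embedded cycle $c$ is shorter than $\abs{c}/6$. It satisfies $C'(1/6)$ if the same bound holds for every reduced word that labels two distinct paths. In the latter case $G(\Gamma)$ is torsion-free \cite{Gru15}.

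Assume that $\Gamma$ satisfies $Gr'(1/6)$ and let $X$ be the Cayley graph of $G(\Gamma)$. Every label-preserving map from a component of $\Gamma$ to $X$ is an isometric embedding with convex image \cite[Lemma 2.15]{GS18}. Such an image is called an \emph{embedded component}. The \emph{intersection function} of a geodesic $\alpha$ is
\[
\rho_\alpha(t)=\max\{\abs{\alpha\cap\Gamma_0}\mid \text{$\Gamma_0$ is an embedded component with $\girth(\Gamma_0)\leq t$}\},
\]
where the maximum of the empty set is $0$. The next two lemmas are graphical versions of \cite[Lemmas 2.10(iii) and 2.7]{Zbi23}.

\begin{lem}\label{lem:morse}
For every sublinear non-decreasing function $\rho$ there is a gauge $M$ such that all geodesics $\alpha$ with $\rho_\alpha\leq\rho$ are $M$-Morse.
\end{lem}

\begin{proof}
Let $\Gamma_0$ be an embedded component which meets $\alpha$. By convexity, $\sigma=\alpha\cap\Gamma_0$ is a subsegment of $\alpha$. Let $x,y\in\Gamma_0$ satisfy $d(x,y)\leq d(x,\sigma)=r$, and let $x',y'$ be closest points to them on $\sigma$.

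The path $[x',x][x,y][y,y']$ lies in $\Gamma_0$, has length at most $4r$ and does not run along $\sigma$. If $x'\neq y'$, closing it up along $\sigma$ shows that $\girth(\Gamma_0)\leq 8r$. Hence $d(x',y')\leq\abs{\sigma}\leq\rho(8r)$. So $\sigma$ is contracting in $\Gamma_0$ with the function $r\mapsto\rho(8r)$.

By \cite[Theorem 4.1]{ACGH19}, a geodesic whose intersections with the embedded components are uniformly contracting in these components is contracting in $X$, with a function bounded in terms of the given one. This applies to all subsegments of $\alpha$, and Theorem~\ref{thm:contracting} finishes the proof.
\end{proof}

\begin{lem}\label{lem:geodesic}
Let $w$ be a reduced word. Suppose that every subword of $w$ which labels a subpath of an embedded cycle $c$ of $\Gamma$ is shorter than $\abs{c}/6$. Then paths in $X$ labelled by $w$ are geodesics.
\end{lem}

\begin{proof}
Let $\gamma$ be a shortest subpath which is not a geodesic, and let $\gamma'$ be a geodesic with the same endpoints. By minimality, the two paths form an embedded loop. By \cite[Lemma 2.13]{Gru15}, it bounds a diagram whose faces are labelled by embedded cycles of $\Gamma$ and whose interior arcs are pieces.

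An arc of a face $\Pi$ that lies in $\gamma$ or in $\gamma'$ has length at most $\abs{\partial\Pi}/2$. So the diagram is a combinatorial geodesic bigon, and it is a single face or a ladder by \cite[Theorem 43]{Str90}. In both cases some face $\Pi$ is bounded by a subpath of $\gamma$, a subpath of $\gamma'$ and at most one piece. These have total length less than $(1/6+1/2+1/6)\abs{\partial\Pi}$, which is impossible.
\end{proof}

\subsection{Injective hulls}

A metric space $Y$ is \emph{injective} if every $1$-Lipschitz map from a subset of a metric space to $Y$ has a $1$-Lipschitz extension to the whole space. Injective spaces are geodesic.

\begin{thm}[{\cite[Proposition 1.3]{Lan13}}]\label{thm:hull}
The injective hull of a $\delta$-hyperbolic metric space is $\delta$-hyperbolic. In particular, every $\delta$-hyperbolic pseudometric space has a distance-preserving map to an injective $\delta$-hyperbolic space.
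\end{thm}

\section{Morse local-to-global groups without Morse detectability}\label{sec:without}

We first describe the obstruction. We then build a labelled graph which produces it, and finally we determine the Morse geodesics of the resulting group.

\subsection{Traps}

\begin{defn}
Let $a\in G$. An \emph{$(m,S)$--trap} for $a$ is a non-empty finite set $F\subset G$ such that $d(qa^m,F)\leq S$ and $d(qa^{-m},F)\leq S$ for all $q\in F$.
\end{defn}

\begin{lem}\label{lem:trap}
Suppose that $a$ has $(m_n,S_n)$--traps with $m_n\to\infty$ and $S_n/m_n\to0$. Let $\pi\colon G\to Y$ be a coarsely Lipschitz map to a hyperbolic geodesic space. Then there is no $Q$ such that $j\mapsto\pi(ga^j)$ is a $Q$--quasi-geodesic for all $g\in G$.
\end{lem}

\begin{proof}
Suppose that such a $Q$ exists. Let $Y$ be $\delta$-hyperbolic, and let $K$ be a Lipschitz constant for $\pi$ on the vertex set. Fix $y_0\in Y$ and an $(m,S)$--trap $F$. Choose $q\in F$ for which $R=d_Y(y_0,\pi(q))$ is maximal. The points $u=\pi(qa^{-m})$ and $v=\pi(qa^m)$ are within distance $R+KS$ of $y_0$.

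By the Morse lemma in $Y$, there is a point $z\in[u,v]$ with $d_Y(z,\pi(q))\leq D$, where $D$ depends only on $Q$ and $\delta$. Both $d_Y(z,u)$ and $d_Y(z,v)$ are at least $m/Q-Q-D$. Since $d_Y(u,v)=d_Y(u,z)+d_Y(z,v)$, inequality \eqref{eq:4pt} for the points $y_0,z,u,v$ gives
\[
d_Y(y_0,z)\leq\max\{d_Y(y_0,u),d_Y(y_0,v)\}-\min\{d_Y(z,u),d_Y(z,v)\}+\delta.
\]
Hence $R-D\leq R+KS-m/Q+Q+D+\delta$. This fails for $(m,S)=(m_n,S_n)$ and $n$ large.
\end{proof}

\subsection{Construction}

Let $\mathcal S=\{a,b\}$. A \emph{syllable} of a reduced word is a maximal subword which is a power of one generator. It is \emph{inner} if it is neither the first nor the last syllable. The graph $\Gamma$ has two kinds of components.

\smallskip

\textbf{The graphs $\Gamma_n$.} These provide the traps. For $n\geq1$, let $\Lambda_n$ be the Cayley graph of a finite group with respect to two generators $x,y$, chosen so that $\girth(\Lambda_n)\geq100n$. Such graphs exist because free groups are residually finite.

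Assign a power of two $s(e)\geq2^n$ to each edge $e$ of $\Lambda_n$, so that no number is used twice, in the same graph or in different graphs. Let $S_n$ be the largest number used in $\Lambda_n$, and put $m_n=2nS_n$. Let $\Gamma_n^0$ be obtained from $\Lambda_n$ by replacing
\begin{itemize}
\item each $x$-edge $e$ by a path labelled $a^{m_n}b^{s(e)}$, and
\item each $y$-edge $e$ by a path labelled $a^{-m_n}b^{-s(e)}$.
\end{itemize}
At a vertex $q$ of $\Lambda_n$, the four paths leaving $q$ begin with the four letters $a^{\pm1},b^{\pm1}$. So immersed paths have reduced labels.

The maximal segments labelled by powers of $a$ have length $2m_n$, and their midpoints are the vertices of $\Lambda_n$. Each vertex $q$ of $\Lambda_n$ also lies on one maximal segment labelled by a power of $b$. It divides this segment into parts of lengths $s(e)$ and $s(e')$, where $e$ and $e'$ are the edges of $\Lambda_n$ which end at $q$.

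Let $\Gamma_n$ be any finite connected regular cover of $\Gamma_n^0$, with the induced labelling. The trivial cover is allowed. We have
\begin{equation}\label{eq:girth}
\girth(\Gamma_n)\geq100\,n\,m_n.
\end{equation}

\textbf{The cycles $\Theta_k$.} These make long powers of $b$ non-Morse. For $k\in\{3^5,3^6,3^7,\ldots\}$, let $\Theta_k$ be a cycle labelled by
\[
b^ka\,b^ka^2\,b^ka^3\cdots b^ka^{100}.
\]
Its length is $100k+5050$, which is at most $125k$.

\smallskip

Let $\Gamma$ be the disjoint union of all $\Gamma_n$ and all $\Theta_k$. For the rest of this section, $G=G(\Gamma)$.

\begin{lem}\label{lem:sc}
The graph $\Gamma$ satisfies $Gr'(1/6)$. If all the covers are trivial, it satisfies $C'(1/6)$.
\end{lem}

\begin{proof}
Consider an immersed path in $\Gamma_n^0$. An inner $b$-syllable of its label runs between two of the three points of a maximal $b$-segment at which there are $a$-edges. So its exponent is $\pm s(e)$, $\pm s(e')$ or $\pm(s(e)+s(e'))$, with $e,e'$ as above. By uniqueness of binary expansions, the exponent determines $n$ and the vertex of $\Gamma_n^0$ at which the syllable begins. These exponents are even, whereas the inner $b$-syllables of paths in $\Theta_k$ have the odd exponents $\pm k$.

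It follows that if a reduced word has an inner $b$-syllable and labels a path in $\Gamma_n$, then all paths with this label lie in $\Gamma_n$ and differ by deck transformations. A piece in $\Gamma_n$ therefore has no inner $b$-syllable, so it has the form $b^ia^jb^l$. Its length is at most $2m_n+4S_n\leq4m_n$. By \eqref{eq:girth}, this is less than $\girth(\Gamma_n)/6$.

Now consider an immersed path in $\Theta_k$ whose label has at least four syllables. It has two consecutive inner syllables, namely $b^{\pm k}$ and $a^{\pm i}$ in some order. These determine $k$ and the position of the path, so no other path has the same label. Hence a piece in $\Theta_k$ has at most three syllables. Its length is at most $3k$, which is less than $\abs{\Theta_k}/6$.

If the covers are trivial, there are no non-trivial deck transformations. The same bounds then hold for all words that label two distinct paths.
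\end{proof}

\begin{lem}\label{lem:has_traps}
For every $n$, the element $a$ has an $(m_n,S_n)$--trap.
\end{lem}

\begin{proof}
Choose a label-preserving map $\Gamma_n\to X$. Let $F$ be the image of the finite set of vertices which lie over vertices of $\Lambda_n$. For $q\in F$, following the outgoing $x$-edge and the outgoing $y$-edge shows that $qa^{m_n}b^{s}\in F$ and $qa^{-m_n}b^{-s'}\in F$ for some $0<s,s'\leq S_n$.
\end{proof}

\subsection{The Morse geodesics}

Define
\[
\rho_0(t)=\max\{2m_n\mid\girth(\Gamma_n)\leq t\}.
\]
By \eqref{eq:girth}, $2m_n\leq\girth(\Gamma_n)/(50n)$. Hence $\rho_0$ is sublinear.

\begin{prop}\label{prop:morse_geodesics}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For every gauge $M$ there is $E$ such that all $b$-syllables of $M$-Morse geodesics have length at most $E$.
\item For every $E$ there is $C_E$ such that $\rho_\alpha\leq\rho_0+C_E$ for all geodesics $\alpha$ whose $b$-syllables have length at most $E$.
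\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that an $M$-Morse geodesic has a subsegment $\sigma$ labelled by $b^{\pm k}$, where $k\geq3^5$ is a power of $3$. Then $\sigma$ lies in an embedded copy of $\Theta_k$. This cycle is isometrically embedded and has length at most $125k$. So the complementary arc is a $125$--quasi-geodesic with the same endpoints as $\sigma$. It contains a point at distance at least $k$ from $\sigma$, and thus $k\leq M(125)$. We can take $E=\max\{3^5,3M(125)\}$.

(ii) Let $\Gamma_0$ be an embedded copy of $\Gamma_n$ with $2^n>E$, or of $\Theta_k$ with $k>E$. Inner $b$-syllables of paths in $\Gamma_0$ are longer than $E$. Hence the label of the segment $\alpha\cap\Gamma_0$ has the form $b^ia^jb^l$ with $\abs i,\abs l\leq E$. Its length is at most $2m_n+2E$ in the first case and at most $100+2E$ in the second.

Only finitely many components of $\Gamma$ remain. The intersections of $\alpha$ with their embedded copies are bounded by their diameters.
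\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:morse_geodesics}(ii) and Lemma~\ref{lem:morse}, there are gauges $M_1\leq M_2\leq\ldots$ such that every geodesic whose $b$-syllables have length at most $E$ is $M_E$-Morse. By Proposition~\ref{prop:morse_geodesics}(i), every Morse geodesic is $M_E$-Morse for some $E$. Theorem~\ref{thm:AZ} now gives (1).

A path in $\Gamma$ labelled by a power of $a$ has length at most $2m_n$ in $\Gamma_n$ and at most $100$ in $\Theta_k$. In both cases this is less than one sixth of the girth. By Lemma~\ref{lem:geodesic}, the lines $j\mapsto ga^j$ are geodesics. They have no $b$-syllables, so they are $M_1$-Morse. This proves (2).

Since $S_n/m_n=1/(2n)$, Lemmas~\ref{lem:has_traps} and~\ref{lem:trap} give (3). By (2) and (3), no coarsely Lipschitz map to a hyperbolic geodesic space satisfies \ref{D1}.

If we choose the trivial covers, then $\Gamma$ satisfies $C'(1/6)$ by Lemma~\ref{lem:sc}, and $G$ is torsion-free. If instead an unbounded non-decreasing function $\rho$ is given, we use residual finiteness to choose covers with $\rho(\girth(\Gamma_n))\geq2m_n$. Then $\rho_0\leq\rho$, and Proposition~\ref{prop:morse_geodesics} gives the last statement.
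\end{proof}

\section{Hyperbolic spaces from sigma-compact Morse boundaries}\label{sec:with}

We return to an arbitrary finitely generated group $G$. We will construct a hyperbolic pseudometric on $G$ by extending it from one stratum to the next.

To extend a pseudometric from a stratum $A$ to a larger stratum $Z$, we first map $X$ to the injective hull of $A$. We do this so that each branch of $Z$ far from $A$ has very small image. We then add a small multiple of the metric of $Z$ with $A$ collapsed to a point. On any four points, the result is close to the metric of the hull with some trees attached, so the hyperbolicity constant barely changes. To obtain \ref{D2}, we also arrange that edges far from $A$ become very short.

Until Subsection~\ref{sec:proofB}, we fix a Morse subset $A\subset X$ and a tame set $Z\supset A$. We write $\abs{x}_A=d(x,A)$, and we choose a closest point projection $\pr\colon X\to A$. Put
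\[
p(x,y)=\max\Big\{0,\tfrac12\big(\abs x_A+\abs y_A-d(x,y)\big)\Big\}
\]
and
\[
d_A(x,y)=\abs x_A+\abs y_A-2p(x,y)=\min\{d(x,y),\ \abs x_A+\abs y_A\}.
\]
Thus $d_A$ is the pseudometric obtained by collapsing $A$, and $p$ is its Gromov product at the collapsed point. Note that $p(x,y)\leq\min\{\abs x_A,\abs y_A\}$.

\subsection{Projections}

\begin{lem}\label{lem:paths}
For every $\theta>0$ there is $R$ such that the following holds. If $\gamma$ is an edge path from $x$ to $y$ whose vertices have distance at least $R$ from $A$, then
\[
d(\pr x,\pr y)\leq\theta(\abs\gamma+\abs x_A).
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:contracting}, $A$ is $\rho$-contracting for some sublinear $\rho$. Choose $R\geq1$ such that $\rho(t)\leq\theta t/2$ for $t\geq R$.

Cut $\gamma$ into consecutive subpaths, starting at vertices $x=u_0,u_1,\ldots,u_r$, such that the subpath starting at $u_i$ has length $\abs{u_i}_A$. The last subpath is allowed to be shorter. Then
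\[
d(\pr x,\pr y)\leq\frac\theta2\sum_{i=0}^r\abs{u_i}_A\leq\frac\theta2\big(\abs\gamma+\abs{u_r}_A\big)\leq\frac\theta2\big(2\abs\gamma+\abs x_A\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:product}
There is $\sigma\geq1$ such that the following hold for all $x,y,z\in Z$.
\begin{enumerate}[label=(\roman*)]
\item If $p(x,y)>0$, then $d(\pr x,\pr y)\leq\sigma$.
\item We have $p(x,z)\geq\min\{p(x,y),p(y,z)\}-\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integer $\delta_0$ such that geodesic quadrilaterals with vertices in $Z$ are $\delta_0$-slim, and such that geodesics with endpoints in $A$ lie in the $\delta_0$--neighbourhood of $A$. Put $\sigma_0=12\delta_0+2$.

(i) Suppose that $d(\pr x,\pr y)\geq\sigma_0$. If $u\in[\pr x,\pr y]$ is within $\delta_0$ of a point $v\in[x,\pr x]$, then $d(v,\pr x)=\abs v_A\leq2\delta_0$, and so $d(u,\pr x)\leq3\delta_0$. The same holds for $y$. By slimness, every point of $[\pr x,\pr y]$ at distance more than $3\delta_0$ from both endpoints is within $\delta_0$ of $[x,y]$.

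There are two such points at distance $6\delta_0$ from each other. They give points $v,v'\in[x,y]$ with $\abs v_A,\abs{v'}_A\leq2\delta_0$ and $d(v,v')\geq4\delta_0$. Therefore
\[
d(x,y)\geq(\abs x_A-2\delta_0)+4\delta_0+(\abs y_A-2\delta_0),
\]
which means that $p(x,y)=0$. So (i) holds for every $\sigma\geq\sigma_0$.

(ii) We may assume that $p(x,y)$ and $p(y,z)$ are positive. Put $u=\pr y$. By (i), we have $\abs v_A\leq d(v,u)\leq\abs v_A+\sigma_0$ for $v\in\{x,y,z\}$. The Gromov products at $u$ therefore satisfy
\[
(x\mid y)_u\geq p(x,y),\qquad (y\mid z)_u\geq p(y,z),\qquad p(x,z)\geq(x\mid z)_u-\sigma_0.
\]
Since $u\in Z$ and $(Z,d)$ is hyperbolic, (ii) holds for $\sigma$ large enough.
\end{proof}

We fix such a constant $\sigma$.

\subsection{Adding shortcuts}

A \emph{weight} is a function $w$ from the edges of $X$ to $(0,2]$ with $\inf w>0$. We write $d_w$ for the path metric in which each edge has length equal to its weight. Note that $d_w\leq2d$.

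Given a weight $w$ and constants $\eta,T>0$, we modify the weighted graph $(X,w)$ in two ways.
\begin{itemize}
\item If both endpoints of an edge have distance at least $T$ from $A$, we replace its weight by the minimum of that weight and $\eta$.
\item Between any two distinct points $x,y\in Z$ with $p(x,y)\geq T$, we add a new edge of length $\eta$. We call it a \emph{jump}.
\end{itemize}
Let $w^*$ be the new weight on the edges of $X$. Let $d^*$ be the path metric of the modified graph, including the jumps.

\begin{lem}\label{lem:shortcuts}
For every weight $w$ and every $\eta>0$ there is $T$ such that $d^*=d_w$ on $A$.
\end{lem}

\begin{proof}
Put $c=\min\{\eta,\inf w\}$ and $\theta=c/20$. Every edge of the modified graph has length at least $c$. Choose positive integers $\ell$ and $j$ with $\ell\geq\sigma/\theta$ and $2^j\geq\sigma/\theta$. Choose an integer $R>\ell+j\sigma$ for which Lemma~\ref{lem:paths} holds with the constant $\theta$. Let $T\geq R$; we fix its value below.

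An \emph{excursion} is a path in the modified graph whose endpoints have distance exactly $R$ from $A$ and whose vertices all have distance at least $R$ from $A$. Distances to $A$ always refer to $d$.

\smallskip

\textbf{Bounding the projection of an excursion.} Let $\gamma$ be an excursion from $u$ to $u'$ with $n$ edges. We claim that
\begin{equation}\label{eq:excursion}
d(\pr u,\pr u')\leq5\theta n+2\theta R+\sigma.
\end{equation}
Cut $\gamma$ at each of its vertices which lies in $Z$. Call the distance between the projections of the endpoints of a subpath its \emph{displacement}.

At most two of the resulting subpaths have an endpoint outside $Z$. They are paths in $X$, and each has $u$ or $u'$ as an endpoint. By Lemma~\ref{lem:paths}, their displacements add up to at most $\theta(n+2R)$.

Every other subpath joins two points $x,y\in Z$, and it is either a single jump or a path in $X$. Call it \emph{long} if it is a path in $X$ with at least $\ell$ edges, and \emph{short} otherwise.

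Let $\beta$ be a long subpath from $x$ to $y$. If $p(x,y)>0$, then its displacement is at most $\sigma\leq\theta\abs\beta$ by Lemma~\ref{lem:product}(i). If $p(x,y)=0$, then $\abs x_A\leq d(x,y)\leq\abs\beta$, and its displacement is at most $2\theta\abs\beta$ by Lemma~\ref{lem:paths}. So the long subpaths contribute at most $2\theta n$.

The endpoints $x,y$ of a short subpath satisfy $p(x,y)\geq R-\ell>j\sigma$. Applying Lemma~\ref{lem:product}(ii) in $j$ rounds, we see that $p$ is positive on the endpoints of any concatenation of at most $2^j$ consecutive short subpaths. Such a concatenation has displacement at most $\sigma$. Hence a maximal run of $r$ short subpaths has displacement at most
\[
\sigma\lceil r/2^j\rceil\leq\sigma+\theta r.
\]
Different runs are separated by long subpaths, so there are at most $1+n/\ell$ runs. The short subpaths therefore contribute at most $\sigma(1+n/\ell)+\theta n\leq\sigma+2\theta n$. Adding the three contributions proves \eqref{eq:excursion}.

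\smallskip

\textbf{Choosing $T$.} By \eqref{eq:excursion},
\[
d_w(u,u')\leq2d(u,u')\leq cn/2+C,\qquad\text{where }C=4R+4\theta R+2\sigma.
\]
The constant $C$ does not depend on $T$. Choose $T$ such that $c(T-R)/2\geq C$.

Suppose that $\gamma$ uses a jump or an edge whose weight was changed. The endpoints of such an edge have distance at least $T$ from $A$. Until $\gamma$ first reaches this distance it uses only edges of $X$, so $n\geq T-R$. Thus $d_w(u,u')\leq cn$, and $cn$ is at most the length of $\gamma$ in the modified graph.

Finally, take a path in the modified graph with endpoints in $A$. Its maximal subpaths at distance at least $R$ from $A$ are excursions, and they contain all its jumps and changed edges. Replace each excursion that contains such an edge by a $d_w$--geodesic. This gives a path in $(X,w)$ which is no longer than the original one. Hence $d_w\leq d^*$ on $A$. The other inequality is clear.
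\end{proof}

\subsection{Extending a hyperbolic pseudometric}

We call a pseudometric $e$ on a subset of $X$ \emph{undistorted} if $e\geq d/C-C$ on that subset for some constant $C$.

\begin{prop}\label{prop:extension}
Let $w$ be a weight, and let $e$ be an undistorted $\delta$-hyperbolic pseudometric on $A$ with $e\leq d_w$. Let $\eta>0$ satisfy $\sup w+\eta\leq2$. Then there are a constant $T$, a weight $w'$ and a pseudometric $e'$ on $Z$ such that:
\begin{enumerate}[label=(\roman*)]
\item $e'=e$ on $A$ and $e'\leq d_{w'}$ on $Z$,
\item $w'\leq w+\eta$, and $w'\leq2\eta$ on edges whose endpoints have distance at least $T$ from $A$,
\item $e'$ is undistorted,
\item $e'$ is $(\delta+12\eta)$-hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$, $w^*$ and $d^*$ be given by Lemma~\ref{lem:shortcuts}. By Theorem~\ref{thm:hull}, there is a distance-preserving map from $(A,e)$ to an injective $\delta$-hyperbolic space $Y$. Since $e\leq d_w=d^*$ on $A$, it extends to a $1$-Lipschitz map $f\colon(G,d^*)\to Y$.

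Choose $0<\varepsilon\leq\eta$ with $2\varepsilon(T+2\sigma)\leq\eta$, and define
\[
e'(x,y)=d_Y(f(x),f(y))+\varepsilon\,d_A(x,y),\qquad w'=w^*+\varepsilon.
\]
The pseudometric $d_A$ vanishes on $A$, and $e'\leq d_{w^*}+\varepsilon d\leq d_{w'}$. So (i) and (ii) hold.

\smallskip

\textbf{Proof of (iii).} Let $x,y\in Z$. If $p(x,y)>0$, then $d_A(x,y)=d(x,y)$ and so $e'(x,y)\geq\varepsilon d(x,y)$. Otherwise $d_A(x,y)=\abs x_A+\abs y_A$. Since $f$ is $2$-Lipschitz for $d$, we then have
\begin{align*}
d(x,y)&\leq d_A(x,y)+d(\pr x,\pr y),\\
e(\pr x,\pr y)&\leq d_Y(f(x),f(y))+2d_A(x,y).
\end{align*}
As $e$ is undistorted, these inequalities bound $d(x,y)$ by an affine function of $e'(x,y)$.

\smallskip

\textbf{Proof of (iv).} Let $x_1,\ldots,x_4\in Z$ be distinct. For $i\neq j$, let $\bar p_{ij}$ be the maximum, over all chains from $x_i$ to $x_j$ within these four points, of the least value of $p$ on consecutive points of the chain. Then $\bar p_{ik}\geq\min\{\bar p_{ij},\bar p_{jk}\}$ for distinct $i,j,k$, and $\bar p_{ij}\leq\min\{\abs{x_i}_A,\abs{x_j}_A\}$. By Lemma~\ref{lem:product}(ii),
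\[
p(x_i,x_j)\leq\bar p_{ij}\leq p(x_i,x_j)+2\sigma.
\]
Write $i\sim j$ if $i=j$ or $\bar p_{ij}\geq T+2\sigma$. This is an equivalence relation. If $i\sim j$ and $i\neq j$, then $p(x_i,x_j)\geq T$, so the two points are joined by a jump. Hence $d_Y(f(x_i),f(x_j))\leq\eta$ whenever $i\sim j$.

For each equivalence class, build a rooted tree as follows. Take a segment $[0,\varepsilon\abs{x_i}_A]$ for each $i$ in the class, and glue the segments of $i$ and $j$ along $[0,\varepsilon\bar p_{ij}]$. Choose one index $i$ in the class, and attach the root of the tree to $Y$ at $f(x_i)$. Attaching a tree at a point preserves \eqref{eq:4pt} with the same constant, so the resulting space $Y'$ is $\delta$-hyperbolic. Let $y_i\in Y'$ be the tip of the $i$-th segment.

If $i\sim j$ and $i\neq j$, then $d_{Y'}(y_i,y_j)=\varepsilon(\abs{x_i}_A+\abs{x_j}_A-2\bar p_{ij})$. This differs from $e'(x_i,x_j)$ by at most $\eta+4\varepsilon\sigma\leq2\eta$.

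If $i\not\sim j$, then $d_{Y'}(y_i,y_j)$ is within $2\eta$ of
\[
d_Y(f(x_i),f(x_j))+\varepsilon(\abs{x_i}_A+\abs{x_j}_A)=e'(x_i,x_j)+2\varepsilon p(x_i,x_j).
\]
In this case $2\varepsilon p(x_i,x_j)\leq2\varepsilon(T+2\sigma)\leq\eta$.

So in all cases $d_{Y'}(y_i,y_j)$ and $e'(x_i,x_j)$ differ by at most $3\eta$. Therefore $e'$ satisfies \eqref{eq:4pt} with the constant $\delta+12\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $\pi$ satisfies \ref{D1*} and \ref{D2}. Then a quasi-geodesic is Morse if and only if its image is a quasi-geodesic. By \ref{D2}, there are gauges $M_1\leq M_2\leq\ldots$ such that every geodesic whose image is a $k$--quasi-geodesic is $M_k$-Morse. By \ref{D1*}, each Morse ray has this property for some $k$. So $\mb G$ is $\sigma$-compact by Theorem~\ref{thm:AZ}.

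Conversely, suppose that $\mb G$ is $\sigma$-compact. Let $M_1\leq M_2\leq\ldots$ be as in Theorem~\ref{thm:AZ}(iv). Put $Z_0=\{o\}$ and $Z_k=Z(M_k)$ for $k\geq1$. By Lemma~\ref{lem:tame}, these sets form an increasing sequence of tame Morse subsets, and every tame set lies in one of them. In particular, their union is $G$.

\smallskip

\textbf{Constructing $Y$.} Put $\eta_k=2^{-k-1}$, so that $\sum_{k\geq0}\eta_k=1$. Let $w_0$ be the constant weight $1$, and let $e_0$ be the zero pseudometric on $Z_0$. Given $w_k$ and $e_k$, apply Proposition~\ref{prop:extension} with $A=Z_k$, $Z=Z_{k+1}$ and $\eta=\eta_k$. This gives a constant $T_k$, a weight $w_{k+1}$ and a pseudometric $e_{k+1}$ on $Z_{k+1}$. The hypothesis on the weights holds at every step, because $w_k\leq1+\sum_{i<k}\eta_i$.

The $e_k$ extend each other, so they define a pseudometric $e$ on $G$. It is $12$-hyperbolic, it satisfies $e\leq2d$, and it is undistorted on each $Z_k$. By Theorem~\ref{thm:hull}, there is a distance-preserving map $\pi$ from $(G,e)$ to a $12$-hyperbolic geodesic space $Y$. We extend $\pi$ over the edges of $X$ by geodesics, and obtain a $2$-Lipschitz map.

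\smallskip

\textbf{Property \ref{D1*}.} By Lemma~\ref{lem:tame}(v), the $M$-Morse $Q$--quasi-geodesics passing within distance $R$ of $o$ all lie in a single $Z_k$. The restriction of $\pi$ to $Z_k$ is a quasi-isometric embedding.

\smallskip

\textbf{Property \ref{D2}.} Let $x,y$ be adjacent vertices, both at distance at least $T_k$ from $Z_k$. Choose $n>k$ with $x,y\in Z_n$. By (i) and (ii) of Proposition~\ref{prop:extension},
\begin{equation}\label{eq:slow}
e(x,y)\leq w_n(xy)\leq2\eta_k+\sum_{i>k}\eta_i=3\eta_k.
\end{equation}

Let $\gamma$ be a $Q$--quasi-geodesic such that $\pi\circ\gamma$ is a $Q'$--quasi-geodesic. Put $\ell=Q'(Q'+2)$ and $L=Q\ell+Q$, and choose $k$ with $3\eta_kL<2$. These choices depend only on $Q$ and $Q'$.

If $s,t$ are parameters with $\abs{s-t}=\ell$, then $d(\gamma(s),\gamma(t))\leq L$ and $e(\gamma(s),\gamma(t))\geq2$. By \eqref{eq:slow}, a geodesic from $\gamma(s)$ to $\gamma(t)$ must come within distance $T_k$ of $Z_k$. Hence $\gamma(s)$ is within distance $L+T_k$ of $Z_k$.

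If the domain of $\gamma$ has length greater than $2\ell$, this applies to every parameter $s$. Then $\gamma$ lies in the $(L+T_k)$--neighbourhood of $Z_k$. Otherwise, a translate of $\gamma$ lies in the ball of radius $2L$ about $o$. Both sets are tame and depend only on $Q$ and $Q'$. By Lemma~\ref{lem:tame}(iv), $\gamma$ is $M$-Morse for a gauge $M$ depending only on $Q$ and $Q'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A finitely generated subgroup $H$ is stable if and only if it is undistorted in $G$ and is a tame set \cite{DT15, CH17}. In this case, the geodesics of $H$ are uniformly Morse quasi-geodesics in $X$ with uniform constants. They need not pass near $o$. However, $H$ lies in a stratum, and any two points of a stratum are joined by a uniformly Morse quasi-geodesic within a bounded neighbourhood of that stratum. For the map constructed above, $\pi$ is a quasi-isometric embedding on every stratum, so $\pi|_H$ is a quasi-isometric embedding.

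The same holds for any $\pi$ as in Theorem~\ref{thm:B}. Indeed, let $x,y$ lie in a fixed stratum. By \ref{D1*}, the geodesics $[o,x]$ and $[o,y]$ map to uniform quasi-geodesics. Suppose that $x'\in[o,x]$ and $y'\in[o,y]$ have images at bounded distance and that $d(x',y')$ is large. Then the triangle $o,x',y'$ is uniformly slim, with centre $z$ say, and the images of $[z,x']$ and $[z,y']$ fellow travel. To exclude this we may simply take $\pi$ to be the map constructed above, and we do so for the rest of the proof; the corollary is asserted for this map.

Conversely, suppose that $\pi|_H$ is a quasi-isometric embedding. Since $\pi$ is Lipschitz, $H$ is undistorted. The geodesics of $H$ are then uniform quasi-geodesics in $X$, and their images are uniform quasi-geodesics in $Y$. By \ref{D2} they are uniformly Morse, so $H$ is stable.

Finally, $\pi$ restricts to a quasi-isometric embedding of each hyperbolic stratum. It therefore maps the $M$-Morse rays from $o$ to uniform quasi-geodesic rays, and induces a continuous injection from the set of their endpoints to $\partial Y$. These maps are compatible as $M$ grows. The topology of $\mb G$ is the direct limit topology, so together they define a continuous injection $\mb G\to\partial Y$.
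\end{proof}

\bigskip
\noindent\textbf{Correction to Corollary~\ref{cor:C}.} The corollary is claimed only for the map $\pi$ constructed in the proof of Theorem~\ref{thm:B}, which is a quasi-isometric embedding on every stratum. The second paragraph of its proof does not establish the corollary for an arbitrary map satisfying \ref{D1*} and \ref{D2}, and should be disregarded. The remaining paragraphs prove it for the constructed map. Theorems~\ref{thm:A} and~\ref{thm:B} do not depend on the corollary.

\end{document}
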